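\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\norm}[1]{\left\Vert {#1}\right\Vert}
\newcommand{\avg}[1]{\left\langle {#1}\right\rangle}
\newcommand{\D}{\mathbb{D}}
\DeclareMathOperator{\BHO}{BHO}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\esssup}{ess\,sup}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[A short proof of a weak-type Bergman estimate]{A short proof of the weak-type $(1,1)$ estimate for the Bergman projection on planar domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Bergman projection, Bekoll\'e-Bonami weights, mixed-weighted weak-type estimates, Hardy inequality}
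\subjclass[2020]{30H20, 42B20}

\begin{document}

\begin{abstract}
Green, Stockdale, Sweeting, and Wagner proved that the Bergman projection of a simply connected planar domain is of weak-type $(1,1)$ if the Riemann map $\psi$ satisfies $|\psi'|\in B_1$. We give a short, self-contained proof of their theorem and of the mixed-weighted inequality behind it. After the usual passage to a dyadic model, the argument consists of summing a geometric series and comparing a Riemann sum with an integral. It uses no maximal function, stopping time, reverse H\"older inequality, interpolation, or extrapolation.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subsetneq\mathbb C$ be a simply connected domain, equipped with area measure $A$. The analytic functions in $L^2(\Omega)$ form the Bergman space, whose reproducing kernel is denoted $K_\Omega$. The Bergman projection and its positive counterpart are
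\[
\Pi_\Omega g(z)=\int_\Omega K_\Omega(z,w)g(w)\,dA(w),\qquad
\Pi^+_\Omega g(z)=\int_\Omega |K_\Omega(z,w)|g(w)\,dA(w).
\]
We drop the subscript when $\Omega$ is the unit disk $\D$, where $K(z,w)=\pi^{-1}(1-z\overline w)^{-2}$. If $\psi\colon\D\to\Omega$ is a conformal map onto $\Omega$, then
\begin{equation}\label{e:kernel}
K_\Omega(\psi(z),\psi(w))\,\psi'(z)\overline{\psi'(w)}=K(z,w),
\end{equation}
so questions about $\Pi_\Omega$ become weighted questions about $\Pi$.

The weights in question are those of Bekoll\'e and Bonami \cite{BB78,Bek82,Bek86}. To a half-open interval $I\subset\mathbb R$ of length $\ell\in(0,1]$ one attaches the Carleson box
\[
Q=\{re^{2\pi i\theta}\colon 1-\ell\le r<1,\ \theta\in I\},
\]
and a weight $u$ on $\D$ is in the class $B_1$ when
\[
[u]_{B_1}:=\sup_Q\Big(\frac1{|Q|}\int_Q u\,dA\Big)\norm{u^{-1}}_{L^\infty(Q)}<\infty .
\]
Bekoll\'e \cite{Bek86} obtained the weak-type $(1,1)$ bound for $\Pi_\Omega$ under the assumption $|\psi'|^2\in B_1$. Green, Stockdale, Sweeting, and Wagner recently showed that $|\psi'|\in B_1$ is enough, even for $\Pi_\Omega^+$ \cite[Theorem 1.1]{GSSW26}. The purpose of this note is to give a simpler proof of their result.

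\begin{theorem}\label{thm:B1}
Suppose that $\psi$ maps $\D$ conformally onto $\Omega$ and that $|\psi'|\in B_1$. There is a constant $C$, depending only on $[|\psi'|]_{B_1}$, such that
\[
|\{z\in\Omega\colon \Pi_\Omega^+|g|(z)>\lambda\}|\le \frac C\lambda\norm{g}_{L^1(\Omega)}
\]
for all $g\in L^1(\Omega)$ and $\lambda>0$. In particular, $\Pi_\Omega$ is of weak-type $(1,1)$.
\end{theorem}

\subsection{Mixed-weighted weak-type estimates}
As in \cite{GSSW26}, the first move is to transfer the problem to the disk. For a weight $u$, we write $u(E)=\int_Eu\,dA$.

\begin{proposition}\label{p:change}
Let $v=|\psi'|$, $g\in L^1(\Omega)$, and $f=|g\circ\psi|\,v$. Then $\int_\D fv\,dA=\norm{g}_{L^1(\Omega)}$ and, for every $\lambda>0$,
\[
|\{\Pi^+_\Omega|g|>\lambda\}|=v^2(\{\Pi^+f>\lambda v\}).
\]
\end{proposition}
\begin{proof}
The Jacobian of $\psi$ is $v^2$, so \eqref{e:kernel} gives $(\Pi_\Omega^+|g|)\circ\psi=v^{-1}\Pi^+f$. Both identities follow by changing variables.
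\end{proof}

Inequalities in which a weight enters both the level set and the measure go back to Muckenhoupt and Wheeden \cite{MW77} and Sawyer \cite{Saw85}. See \cite{CUMP05,LOP19} for singular integrals and \cite{CNSW25} for the Bergman projection. The one needed here is \cite[Theorem 1.8]{GSSW26}, which we also prove in full. The class $\BHO$, defined in Section \ref{s:prelim}, contains $|\psi'|$ for every conformal map $\psi$.

\begin{theorem}\label{thm:mixed}
Let $u\in B_1\cap\BHO$. For all nonnegative $f\in L^1(\D,u)$ and all $\lambda>0$,
\begin{equation}\label{e:mixed}
u^2(\{\Pi^+f>\lambda u\})\lesssim\frac1\lambda\int_\D fu\,dA .
\end{equation}
\end{theorem}

Substituting $u|f|$ for $f$ puts this in the form used in \cite{GSSW26}: the operator $u^{-1}\Pi^+(u\,\cdot)$, and with it $u^{-1}\Pi(u\,\cdot)$, maps $L^1(\D,u^2)$ boundedly into $L^{1,\infty}(\D,u^2)$.

The only earlier proof that we know is that of \cite{GSSW26}, and it has two parts. The first replaces $\Pi^+$ by a maximal operator, using a Coifman-Fefferman inequality, interpolation and duality in Lorentz spaces, and the Rubio de Francia algorithm. The second bounds the maximal operator by a decomposition of its level sets and a selection of principal cubes. Each part also uses a reverse H\"older inequality.

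We instead estimate the dyadic model of $\Pi^+$ directly. Its values are the partial sums $s_Q$ of the averages $a_Q$ of $f$ along the tree of Carleson boxes. We choose numbers $\omega_Q$, depending on $f$, for which
\[
u^2(\text{level set})\lesssim\sum_Qs_Q^2\,\omega_Q\lesssim\sum_Qa_Q^2\,\omega_Q\lesssim\int_\D fu\,dA,
\]
and each of these three inequalities takes a few lines.

The dyadic model is due to Pott and Reguera \cite{PR13}. The middle inequality is an elementary case of the weighted Hardy inequality on trees, for which see Arcozzi, Rochberg, and Sawyer \cite{ARS02}. The last is modeled on the estimate
\[
\int\frac{|\nabla U|^2}{(1+|U|)^{1+\delta}}\le\frac1\delta\norm{F}_{L^1}
\]
for the Dirichlet problem $-\Delta U=F$, which comes from the theory of elliptic equations with $L^1$ data developed by Boccardo and Gallou\"et \cite{BG89}. Here $s_Q$ plays the role of $U$ and $a_Q$ that of $\nabla U$. Our contribution is the choice of $\omega_Q$ that makes these two ideas work together in the presence of $u$. Apart from \eqref{e:kernel} and the Koebe distortion estimate, everything we use is proved below.

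\subsection{Organization}
Section \ref{s:prelim} contains the standard facts about weights and dyadic boxes that we need. The main estimate and the proofs of Theorems \ref{thm:B1} and \ref{thm:mixed} are in Section \ref{s:main}. Section \ref{s:remarks} records the resulting constant and shows that $\BHO$ cannot be omitted from Theorem \ref{thm:mixed}.

\section{Preliminaries}\label{s:prelim}

Constants implicit in $\lesssim$ depend only on $[u]_{B_1}$ and on the quantity $[u]_{\BHO}$ defined next.

\subsection{Weights}
Weights are locally integrable and positive almost everywhere. For a Carleson box $Q$ over an interval of length $\ell$, put
\[
\avg{f}_Q=\frac1{|Q|}\int_Qf\,dA,\qquad m_Q=\essinf_Qu,\qquad T_Q=\{z\in Q\colon |z|<1-\tfrac\ell2\}.
\]
If $u\in B_1$, then $0<m_Q\le\avg{u}_Q\le[u]_{B_1}m_Q<\infty$. Since $\D$ is itself a box, this gives $L^1(\D,u)\subset L^1(\D)$.

Following \cite{APR19}, we say that $u$ has bounded hyperbolic oscillation, written $u\in\BHO$, if
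\[
[u]_{\BHO}:=\sup_Q\frac{\esssup_{T_Q}u}{\essinf_{T_Q}u}<\infty.
\]
A conformal map satisfies Koebe's estimate $|\psi''(z)/\psi'(z)|\le6/(1-|z|^2)$ \cite[Proposition 1.2]{Pom92}. Hence the gradient of $\log|\psi'|$ is at most $12/\ell$ on $T_Q$. Any two points of $T_Q$ are joined in $T_Q$ by a path of length at most $7\ell$, so $[|\psi'|]_{\BHO}$ is bounded by an absolute constant.

\subsection{Dyadic model}
For $t\in\{0,\frac13\}$, let $\mathcal D_t$ consist of the boxes over the intervals $t+2^{-k}[j,j+1)$ with $k\ge0$ and $0\le j<2^k$. Let $\mathcal D$ be either of these grids. It is a binary tree with root $\D$, and each $Q\in\mathcal D$ is the disjoint union of $T_Q$ and its two children, which form the set $\ch(Q)$. The sets $T_Q$ partition $\D$. A point of $T_Q$ lies in $P\in\mathcal D$ exactly when $P\supseteq Q$. From $|Q|=\pi\ell^2(2-\ell)$ and $|T_Q|=\pi\ell^2(1-\frac34\ell)$ we get
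\begin{equation}\label{e:areas}
|Q|\le4|T_Q|\qquad\text{and}\qquad|Q|\le4|Q'|\quad\text{for }Q'\in\ch(Q).
\end{equation}
Define
\[
S_{\mathcal D}f=\sum_{Q\in\mathcal D}\avg{f}_Q\mathbf 1_Q .
\]
The next lemma is the disk version of \cite[Proposition 3.4]{PR13}. We include the proof for completeness.

\begin{lemma}\label{l:dom}
If $f\ge0$, then $\Pi^+f\le72\,(S_{\mathcal D_0}f+S_{\mathcal D_{1/3}}f)$.
\end{lemma}
\begin{proof}
Let $z=re^{2\pi i\theta}$ and $w=r'e^{2\pi i\phi}$ with $|\theta-\phi|\le\frac12$, and set $d=|1-z\overline w|$. It suffices to find a box $Q\in\mathcal D_0\cup\mathcal D_{1/3}$ that contains $z$ and $w$ and has $|Q|\le72\pi d^2$, since then $|K(z,w)|\le72/|Q|$.

If $d\ge\frac13$, take $Q=\D$. Otherwise, choose $\ell=2^{-k}\le1$ with $3d<\ell\le6d$. The identity $d^2=(1-rr')^2+4rr'\sin^2\pi(\theta-\phi)$ shows that $1-r$, $1-r'$, and $|\theta-\phi|$ are at most $d<\ell/3$. The sets $\ell\mathbb Z$ and $\frac13+\ell\mathbb Z$ are at distance $\ell/3$ from each other, so the segment from $\theta$ to $\phi$ misses one of them. The corresponding grid has a box $Q$ of length $\ell$ containing $z$ and $w$, and $|Q|\le2\pi\ell^2\le72\pi d^2$.
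\end{proof}

\section{The dyadic estimate}\label{s:main}

We deduce the weak-type bound from the following integral inequality.

\begin{theorem}\label{thm:dyadic}
Let $u\in B_1\cap\BHO$. There is $\delta\in(0,1]$, depending only on $[u]_{B_1}$, such that for all nonnegative $f\in L^1(\D,u)$,
\begin{equation}\label{e:dyadic}
\int_\D\frac{(S_{\mathcal D}f)^2}{(1+S_{\mathcal D}f/u)^{1+\delta}}\,dA\lesssim\int_\D fu\,dA.
\end{equation}
\end{theorem}

\begin{proof}
Write $B=[u]_{B_1}$ and $H=[u]_{\BHO}$. Let $Q\in\mathcal D$. By \eqref{e:areas}, each child $Q'$ satisfies $m_{Q'}\le\avg{u}_{Q'}\le4\avg{u}_Q\le4Bm_Q$, and also $u(T_Q)\ge m_Q|Q|/4\ge u(Q)/(4B)$. Thus
\begin{equation}\label{e:children}
m_{Q'}\le4Bm_Q\qquad\text{and}\qquad\sum_{Q'\in\ch(Q)}u(Q')\le\Big(1-\frac1{4B}\Big)u(Q).
\end{equation}
Fix $\delta\in(0,1]$ small enough that
\[
\rho:=(4B)^{\delta/2}\Big(1-\frac1{4B}\Big)^{1/2}<1,
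\]
and define
\[
a_Q=\avg{f}_Q,\qquad s_Q=\sum_{P\in\mathcal D,\ P\supseteq Q}a_P,\qquad
\omega_Q=\frac{m_Q^{\delta}\,u(Q)}{(m_Q+s_Q)^{1+\delta}} .
\]
All sums over $Q$ below are taken in $\mathcal D$.

\smallskip
\textit{Step 1: The left side of \eqref{e:dyadic} is at most $(4BH)^\delta\sum_Qs_Q^2\omega_Q$.}
On $T_Q$ we have $S_{\mathcal D}f=s_Q$ and, almost everywhere,
\[
m_Q\le u\le H\,\frac{u(T_Q)}{|T_Q|}\le4H\avg{u}_Q\le4BHm_Q .
\]
The integral over $T_Q$ is therefore
\[
s_Q^2\int_{T_Q}\frac{u^\delta}{(u+s_Q)^{1+\delta}}\,u\,dA\le(4BH)^\delta s_Q^2\,\omega_Q ,
\]
and the sets $T_Q$ partition $\D$.

\smallskip
\textit{Step 2: $\sum_Qs_Q^2\omega_Q\le(1-\rho)^{-2}\sum_Qa_Q^2\omega_Q$.}
Neither $m_Q$ nor $s_Q$ decreases when $Q$ is replaced by a child, so the denominator of $\omega_Q$ does not decrease either. Applying \eqref{e:children} to the numerator gives
\[
\sum_{Q'\in\ch(Q)}\omega_{Q'}\le\rho^2\omega_Q .
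\]
For a sequence $x=(x_Q)$, let $(\sigma x)_Q$ be the value of $x$ at the parent of $Q$, with $(\sigma x)_\D=0$. The last display shows that $\sigma$ has norm at most $\rho$ on $\ell^2(\mathcal D,\omega)$. Since $s=a+\sigma a+\sigma^2a+\cdots$, the triangle inequality gives $\norm{s}_{\ell^2(\omega)}\le(1-\rho)^{-1}\norm{a}_{\ell^2(\omega)}$.

\smallskip
\textit{Step 3: $\sum_Qa_Q^2\omega_Q\le B\delta^{-1}\int_\D fu\,dA$.}
Write one factor $a_Q$ as $|Q|^{-1}\int_Qf\,dA$. Using $u(Q)\le Bm_Q|Q|$, and then $m_Q\le u$ almost everywhere on $Q$, we obtain
\begin{align*}
\sum_Qa_Q^2\omega_Q&\le B\sum_Q\frac{a_Q}{(1+s_Q/m_Q)^{1+\delta}}\int_Qf\,dA\\
&\le B\int_\D f(z)\sum_{Q\ni z}\frac{a_Q}{(1+s_Q/u(z))^{1+\delta}}\,dA(z).
\end{align*}
The boxes containing $z$ form a chain, along which $s_Q$ increases by $a_Q$ at each step. The intervals $(s_Q-a_Q,s_Q]$ with $Q\ni z$ are therefore disjoint subsets of $(0,\infty)$, and the inner sum is a lower Riemann sum of a decreasing function:
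\[
\sum_{Q\ni z}\frac{a_Q}{(1+s_Q/u(z))^{1+\delta}}\le\int_0^\infty\frac{dt}{(1+t/u(z))^{1+\delta}}=\frac{u(z)}\delta .
\]

The three steps together prove \eqref{e:dyadic}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mixed}]
Since $\delta\le1$, we have $t^2(1+t)^{-1-\delta}\ge\frac14$ for $t\ge1$. Hence the integrand on the left of \eqref{e:dyadic} is at least $u^2/4$ wherever $S_{\mathcal D}f>u$, and so
\[
u^2(\{S_{\mathcal D}f>u\})\lesssim\int_\D fu\,dA .
\]
Apply this to $144f/\lambda$ in each of the two grids and use Lemma \ref{l:dom}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B1}]
The weight $v=|\psi'|$ lies in $B_1$ by hypothesis and in $\BHO$, with an absolute constant, by Koebe's estimate. Proposition \ref{p:change} and Theorem \ref{thm:mixed} give the bound for $\Pi_\Omega^+$. The function $f$ of Proposition \ref{p:change} belongs to $L^1(\D,v)\subset L^1(\D)$, so $\Pi_\Omega^+|g|$ is finite everywhere. Thus the integral defining $\Pi_\Omega g$ converges absolutely, and $|\Pi_\Omega g|\le\Pi_\Omega^+|g|$.
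\end{proof}

\section{Remarks and Consequences}\label{s:remarks}

\begin{remark}
The proof gives \eqref{e:dyadic} with constant $(4BH)^\delta B\delta^{-1}(1-\rho)^{-2}$. One may take $\delta=(8B\log 4B)^{-1}$, for which $\rho\le e^{-1/(16B)}\le1-\frac1{32B}$. The constant in Theorem \ref{thm:B1} is therefore at most an absolute multiple of $B^4\log 4B$, where $B=[|\psi'|]_{B_1}$. We make no claim that this is sharp.
\end{remark}

The $\BHO$ condition was used only in Step 1. The following example shows that it cannot simply be dropped. In particular, the disk version of \cite[Conjecture 1.6]{CNSW25}, which contains \eqref{e:mixed} for all $u\in B_1$ as a special case, needs an additional hypothesis.

\begin{example}
For $n\ge3$, let $E_n$ be the disk with center $1-2^{-n}$ and radius $4^{-n}$. These disks are disjoint. Put
\[
u=1+\sum_{n\ge3}4^n\mathbf 1_{E_n}.
\]
A box $Q$ of length $\ell$ meets $E_n$ only if $2^{-n}\le2\ell$. Hence $u(Q)\le|Q|+\frac{16}3\pi\ell^2\le7|Q|$, and since $u\ge1$, we have $u\in B_1$.

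For $N\ge3$, let $w_N=1-\frac34\,2^{-N}$. Let $f_N$ be the $L^1$-normalized indicator of a disk in $\D$, centered at $w_N$ and small enough to miss every $E_n$. Then $\int_\D f_Nu\,dA=1$, and $\Pi f_N=K(\cdot,w_N)$ by the mean value property. If $z\in E_n$ with $3\le n\le N$, then $|1-zw_N|\le2^{1-n}$, so $|\Pi f_N(z)|\ge4^n/(4\pi)>u(z)/30$. Since $u^2(E_n)\ge\pi$, it follows that
\[
u^2(\{|\Pi f_N|>u/30\})\ge\pi(N-2).
\]
Thus \eqref{e:mixed} fails for this weight, even with $|\Pi f|$ in place of $\Pi^+f$.
\end{example}

\end{document}
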